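\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wb}{\overline{\mathcal{W}}}
\newcommand{\G}{\mathcal{G}_\psi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The obstacle problem for Willmore graphs in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{obstacle problem; Willmore energy; relaxation; regularity; fourth order.}
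\subjclass[2020]{49Q10; 49J40; 49N60; 53A05}

\begin{abstract}
We minimize the Willmore energy among graphs over a planar domain which lie above a continuous obstacle, under pinned or clamped boundary conditions. Without any symmetry or smallness assumption, we prove that every minimizer of the relaxed problem is represented by an immersed surface of class $C^{1,\beta}$ up to the boundary, which may have vertical tangent planes. To our knowledge this is new even without an obstacle. As applications we obtain (i) classical minimizers for small obstacles, (ii) non-existence for all large obstacles in the pinned case, and (iii) uniqueness, symmetry and loss of regularity for cones over the disc up to an explicit height.
\end{abstract}

\maketitle

\section{Introduction}

The Willmore energy of a surface $\Sigma\subset\R^3$ is
\[
\W(\Sigma)=\frac14\int_\Sigma H^2\,d\mu,
\]
where $H$ is the sum of the principal curvatures and $d\mu$ is the area element. It is the two-dimensional counterpart of the elastic energy of curves. For the graph of a function $u$ on a planar domain $\Omega$ it reads
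\[
\W(u)=\frac14\int_\Omega\Big(\Div\frac{\nabla u}{Q}\Big)^2Q\,dx,\qquad Q=\sqrt{1+|\nabla u|^2}.
\]
We study the obstacle problem
\begin{equation}\tag{M}\label{M}
\min_{v\in M_\psi}\W(v),\qquad M_\psi:=\{v\in\vp+X \mid v\ge\psi\text{ in }\Omega\},
\end{equation}
where $X=H^2(\Omega)\cap H^1_0(\Omega)$ (the \emph{pinned} case) or $X=H^2_0(\Omega)$ (the \emph{clamped} case). We write $m_\psi:=\inf_{M_\psi}\W$ and $\Gamma:=\{(x,\vp(x))\mid x\in\pd\Omega\}$.

\begin{assumption}\label{ass}
The domain $\Omega\subset\R^2$ is bounded and smooth, $\vp\in C_c^\infty(\R^2)$, and $\psi\in C(\Ob)$ satisfies $\psi<\vp$ on $\pd\Omega$. We also allow $\psi\equiv-\infty$; all steps involving $\psi$ are then void.
\end{assumption}

The one-dimensional version of \eqref{M} has been studied in detail. Dall'Acqua and Deckelnick \cite{DD} solved it for small obstacles. M\"uller \cite{Mu} showed that large cones admit no minimizer, and that existence is restored if vertical segments are allowed. For symmetric cones, Miura \cite{Mi} and Yoshizawa \cite{Y} found the exact threshold height and proved uniqueness among symmetric graphs. Further results are surveyed in \cite{Y2}.

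For surfaces much less is known. Grunau and Okabe \cite{GO} treated obstacles for surfaces of revolution, where the problem is again one-dimensional. Sch\"atzle \cite{Sch} solved the Willmore boundary problem by branched immersions, which need not be graphs. For graphs without obstacle, Deckelnick, Grunau and R\"oger \cite{DGR} introduced the relaxation
\[
\Wb(u):=\inf\Big\{\liminf_{k\to\infty}\W(u_k)\ \Big|\ u_k\in M_\psi,\ u_k\to u\text{ in }L^1(\Omega)\Big\}
\]
and proved that it has a minimizer in $BV\cap L^\infty$. Functions of finite relaxed energy can be quite singular, see \cite{GG}, and to our knowledge the regularity of the minimizers has remained open. We address three questions:
\begin{enumerate}
\item[(i)] \emph{Is $m_\psi$ attained by a genuine surface, for data of any size?}
\item[(ii)] \emph{How regular are the minimizers of $\Wb$?}
\item[(iii)] \emph{For which obstacles is \eqref{M} itself solvable?}
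\end{enumerate}

\begin{definition}
Let $\G$ be the set of immersions $f=(P,z)\colon\Ob\to\Ob\times\R$ of class $C^1(\Ob)\cap H^2(\Omega)$ such that
\[
\det DP\ge0,\qquad z\ge\psi\circ P,\qquad f(x)=(x,\vp(x))\ \text{ on }\pd\Omega.
\]
In the clamped case we also require that the oriented unit normal of $f$ agrees on $\pd\Omega$ with that of the graph of $\vp$. We set
\[
Z_f:=P(\{\det DP=0\}),\qquad u_f:=z\circ P^{-1}\ \text{ on }\Ob\setminus Z_f .
\]
\end{definition}

Thus the surfaces in $\G$ may have vertical tangent planes but no overhangs. The set $Z_f$ is a null set and $u_f$ is well defined, see Section~\ref{s2}. Our main result is the following.

\begin{theorem}\label{T1}
Under Assumption~\ref{ass} the functional $\Wb$ has a minimizer. For every minimizer $u$ there are $\beta\in(0,1)$ and $f\in\G\cap C^{1,\beta}(\Ob)$ such that $u=u_f$ a.e.\ and
\[
\W(f)=\min_{\G}\W=\Wb(u)=m_\psi .
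\]
Moreover, with $Z=Z_f$, the following hold.
\begin{itemize}
\item[(i)] $Z$ is compact and has Hausdorff dimension less than $2$. In the clamped case $Z\cap\pd\Omega=\emptyset$.
\item[(ii)] $u\in C^{1,\beta}_{\rm loc}(\Ob\setminus Z)\cap W^{3,p}_{\rm loc}(\Omega\setminus Z)$ for all $p<2$, and $u$ is a smooth solution of the Willmore equation in $\{x\in\Omega\setminus Z\mid u>\psi\}$.
\item[(iii)] $u$ solves \eqref{M} if and only if $Z=\emptyset$. In particular every solution of \eqref{M} belongs to $C^{1,\beta}(\Ob)$.
\end{itemize}
\end{theorem}

Both alternatives in (iii) occur. Let $d_\psi>0$ be the distance between $\Gamma$ and $\{(x,z)\in\Ob\times\R\mid z\le\psi(x)\}$.

\begin{theorem}\label{T2}
Let $\vp=0$.
\begin{itemize}
\item[(i)] For every $d>0$ there is $h_0=h_0(\Omega,d)>0$ such that, if $d_\psi\ge d$ and $\max\psi\le h_0$, then every minimizer of $\Wb$ solves \eqref{M}.
\item[(ii)] In the pinned case, \eqref{M} has no solution if $\max\psi\ge2|\pd\Omega|$.
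\end{itemize}
\end{theorem}

For cones we have an analogue of \cite{Mi,Y} in which no symmetry is imposed on the competitors. Define $a_*>0$ and $h_*$ by
\[
\coth a_*-a_*=2\sqrt3-\log(2+\sqrt3),\qquad h_*:=\frac1{\sinh a_*}=2.35\ldots.
\]

\begin{theorem}\label{T3}
Consider the pinned case on the unit disc, with $\vp=0$ and $\psi(x)=h-c|x|$, $c>h>0$. If $h\le h_*$, then $\Wb$ has a unique minimizer. It is radial, its graph is part of an inverted catenoid, it is not $C^{1,1}$ at the origin, and $m_\psi=4\pi(1-(1+h^2)^{-1/2})$. Problem \eqref{M} has a unique solution if $h<h_*$ and none if $h=h_*$.
\end{theorem}

We do not determine the best exponent $\beta$ at vertical points, and we do not know whether minimizers are unique in general. For cones the solvability of \eqref{M} remains open when $h_*<h<4\pi$.

The general scheme of the proof of Theorem~\ref{T1} is that of Simon \cite{Si}: compare a minimizing sequence with local replacements, and deduce decay of the energy by hole filling \cite{Wi}. The obstruction is that the biharmonic replacement of a nearly vertical piece of a graph is in general not a graph. We use instead a linear extension operator which preserves monotonicity along the lines of steepest ascent. The new piece then lies over the same planar region as the old one, so it cannot collide with other parts of the surface. The graph property also forces every almost flat annulus to close up after one turn, and this excludes concentration of curvature. We apply these ideas to almost minimizers of the energy perturbed by $\ve\int|A|^4$; for functionals with such superquadratic growth see \cite{KLL}.

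Section~\ref{s2} contains elementary estimates and the approximation of $\G$ by graphs. In Section~\ref{s3} we select a minimizing sequence, and in Section~\ref{s4} we prove uniform estimates for it. Theorem~\ref{T1} is proved in Section~\ref{s5}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

We denote by $\nu$, $A$ and $K$ the unit normal, the second fundamental form and the Gauss curvature, so that $|A|^2=H^2-2K$. Graphs carry the upward normal. Planar discs are denoted by $D_r$, and $|\cdot|$ also stands for area or length. For $0\le\ve\le1$ put
\[
\W_\ve(u):=\W(u)+\ve\int_{\operatorname{graph}u}|A|^4d\mu,\qquad
e_u(U):=\int_{\operatorname{graph}u|_U}\big(1+|A|^2+\ve|A|^4\big)\,d\mu .
\]
An ambient diffeomorphism $T$ with $DT$, $DT^{-1}$ and $D^2T$ bounded changes lengths, areas and $1+|A|$ by bounded factors. If $|DT-I|+|D^2T|\le\tau\le\frac12$, it changes $d\mu$ by a factor $1+O(\tau)$, and it changes $H$ and $|A|$ by $O(\tau)(1+|A|)$.

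If $u\in C^{1,1}(\Ob)$ equals $\vp$ on $\pd\Omega$, the Gauss--Bonnet theorem and smooth approximation give
\begin{equation}\label{GB}
\int_{\operatorname{graph}u}K\,d\mu=2\pi\chi(\Omega)-\int_\Gamma k_g\,ds .
\end{equation}
Here $k_g$ depends pointwise only on $\nabla u$ and is bounded by the curvature of $\Gamma$.

\begin{lemma}\label{area}
Let $U\subset D_\rho(x_0)$ be a Lipschitz domain, $w\in W^{2,q}(U)$ with $q>2$, and let $S$ be the graph of $w$. Then, for every continuous $\gamma\ge0$,
\[
|S|\le\rho^2\int_SH^2d\mu+2\rho|\pd S|,\qquad
2\pi\int_{\max_{\pd U}w}^{\max_{\overline U}w}\gamma(t)\,dt\le\int_S\gamma(z)|A|\,d\mu .
\]
\end{lemma}
\begin{proof}
By approximation we may assume that $w$ is smooth. The field $(x-x_0,0)$ has tangential divergence $1+\nu_3^2\ge1$. Hence $|S|\le\rho\int|H|\,d\mu+\rho|\pd S|$, and Young's inequality gives the first claim. For almost every $t$ in the stated range, the level set $\{w=t\}$ contains a closed regular curve. Its curvature $k$ satisfies $\int|k|\,ds\ge2\pi$ and $|k||\nabla^Sz|\le|A|$. The second claim follows from the coarea formula.
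\end{proof}

The set $M^*_\psi:=M_\psi\cap C^{1,1}(\Ob)$ is dense in $M_\psi$ for the $H^2$-norm. To see this, approximate by smooth elements of $\vp+X$ and add small multiples of a cut-off function; this works because $H^2\subset C^0$ and $\psi<\vp$ on $\pd\Omega$. The functional $\W$ is continuous on $H^2$ by dominated convergence. By \eqref{GB} and Lemma~\ref{area}, applied to $\pm u$, the area, the height and $\int|A|^2d\mu$ of $u\in M^*_\psi$ are bounded in terms of $\W(u)$. So, as in \cite{DGR}, a minimizing sequence converges in $L^1$ along a subsequence, and $\Wb$ attains its minimum $m_\psi$.

A small violation of the obstacle can be repaired at a proportional cost.

\begin{lemma}\label{lift}
There are $\tau_0,C>0$, depending only on $\Gamma$ and a lower bound for $d_\psi$, with the following property. If $v\in(\vp+X)\cap C^1(\Ob)$ and $v\ge\psi-\tau$ with $0\le\tau\le\tau_0$, then there is $\hat v\in M_\psi$ with
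\[
|\hat v-v|\le\tau,\qquad \W_\ve(\hat v)\le\W_\ve(v)+C\tau\,e_v(\Omega).
\]
If $v\in C^{1,1}(\Ob)$, then $\hat v\in M^*_\psi$.
\end{lemma}
\begin{proof}
Let $\eta\colon\R^3\to[0,1]$ be smooth, equal to $0$ near $\Gamma$ and to $1$ outside the $d_\psi/2$-neighborhood of $\Gamma$. Put $\hat v=v+\tau\eta(x,v)$. Then $\hat v=v$ near $\pd\Omega$, and $\hat v=v+\tau$ wherever $v<\psi$. The graph of $\hat v$ is the image of that of $v$ under $(x,z)\mapsto(x,z+\tau\eta(x,z))$, which gives the energy bound.
\end{proof}

A map $P\in C^1(\Ob;\R^2)$ which is the identity on $\pd\Omega$ has degree $1$ on $\Omega$ and $0$ outside $\Ob$. If $\det DP>0$ on $\Ob$, then $P$ is open in $\Omega$ and is therefore a diffeomorphism of $\Ob$. For $f\in\G$ the same argument shows that each point of $\Ob\setminus Z_f$ has exactly one preimage under $P$, and $Z_f$ is a null set by Sard's lemma. Consequently,
\begin{equation}\label{L1}
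\begin{gathered}
\text{if parametrizations of the graphs of $u_k$ converge uniformly to $f\in\G$,}\\
\text{then $u_k\to u_f$ pointwise off $Z_f$, and hence in $L^1(\Omega)$.}
\end{gathered}
\end{equation}

The next lemma tilts all vertical parts of a surface at once.

\begin{lemma}\label{tilt}
Let $f=(P,z)$ be a $C^1$ immersion of $\Ob$ with $\nu_3\ge0$ and $f=(x,\vp)$ on $\pd\Omega$. Let $N=(N',N_3)$ be a $C^1$ vector field along $f$ with $N\cdot\nu\ge\frac12$. Assume that $|z|,|N|,|dN|\le b$, where $|dN|$ refers to the induced metric. Set
\[
V:=-\sinh\big(\lambda(z-\vp\circ P)\big)N',\qquad\lambda:=2b+2 .
\]
There is $t_0=t_0(b,\vp)>0$ such that for $0<t\le t_0$ the Jacobian of $P+tV$ with respect to $d\mu$ is at least $t/2$. In particular $P+tV$ is a diffeomorphism of $\Ob$.
\end{lemma}
\begin{proof}
The Jacobian equals $\nu_3+tJ+O(t^2)$ with $|J|\le C$. It suffices to show $J\ge1-C\nu_3$, and we may assume $\nu_3\le\frac12$. Take an oriented orthonormal tangent frame $(t_1,t_2)$ with $t_1$ horizontal and $t_2=e_3+O(\nu_3)$. Then $t_1\times t_2=\nu$. With $s=\lambda(z-\vp\circ P)$ we get
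\begin{align*}
J&=\det(t_1,dV(t_2))+O(\nu_3)\\
&=\lambda\cosh s\;N\cdot\nu+\sinh s\;dN(t_2)\cdot\nu+O(\nu_3)\ \ge\ (\lambda/2-b)\cosh s-C\nu_3 .
\end{align*}
The last assertion holds because $V=0$ on $\pd\Omega$.
\end{proof}

\begin{proposition}\label{dense}
Every $f\in\G$ satisfies $\W(f)\ge\Wb(u_f)\ge m_\psi$. In the clamped case $Z_f\cap\pd\Omega=\emptyset$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{tilt} with a smooth approximation $N$ of $\nu$. In the clamped case multiply $V$ by a cut-off function which vanishes near $\pd\Omega$ and equals $1$ near $\{\nu_3=0\}$; the Jacobian stays positive for small $t$. Then $f_t=(P+tV,z)$ parametrizes the graph of some $v_t\in(\vp+X)\cap C^1(\Ob)$, and $f_t\to f$ in $C^1\cap H^2$ as $t\to0$. Since $\psi$ is continuous, $v_t\ge\psi-o(1)$. Lemma~\ref{lift} with $\ve=0$ and \eqref{L1} give the inequality.

In the clamped case $P+tV=P$ on a fixed collar $O$ of $\pd\Omega$, on which $\nu_3>0$. The diffeomorphisms $P+tV$ map $\Ob\setminus O$ into the closed set $\Ob\setminus P(O)$. Hence so does $P$.
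\end{proof}

\section{Choice of a minimizing sequence}\label{s3}

Fix a minimizer $u$ of $\Wb$ and put $\mathcal F_\ve(v):=\W_\ve(v)+\|v-u\|_{L^1(\Omega)}$. By density, $\inf_{M^*_\psi}\mathcal F_\ve\to m_\psi$ as $\ve\to0$. Choose $u_\ve\in M_\psi^*$ with
\begin{equation}\label{almost}
\mathcal F_\ve(u_\ve)\le\inf_{M^*_\psi}\mathcal F_\ve+\ve .
\end{equation}
Then $\W_\ve(u_\ve)\to m_\psi$ and $u_\ve\to u$ in $L^1$. For small $\ve$ we have $e_{u_\ve}(\Omega)+\|u_\ve\|_\infty\le C$. Until the end of Proposition~\ref{param}, constants depend only on $\Omega$, $\vp$, a lower bound for $d_\psi$ and an upper bound for $m_\psi$.

We now straighten the boundary. Cover $\Ob$ by finitely many sets $\Xi(D_1)$, where $\Xi$ is a smooth diffeomorphism defined on $\overline{D_2}$ of one of two types:
\begin{itemize}
\item \emph{interior charts}, with $\Xi(\overline{D_2})\subset\Omega$;
\item \emph{boundary charts}, with $\Xi^{-1}(\Ob)=\overline{D_2}\cap\{x_2\ge0\}$.
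\end{itemize}
Put $w=(u_\ve-\vp)\circ\Xi$. In a boundary chart extend $w$ as an odd function of $x_2$. Then $w\in C^{1,1}(\overline{D_2})$. Let $S$ be its graph, and $S_U$ the part over a set $U$. In a boundary chart $S$ contains the axis $L=\{(x_1,0,0)\}$ and is invariant under the rotation by $\pi$ about $L$. In an interior chart we set $L=\emptyset$.

A \emph{competitor} is a pair $(U,\tilde w)$, where $U\Subset D_2$ is a domain, $\tilde w\in C^{1,1}(\overline{D_2})$, and $\tilde w=w$ outside $U$. In a boundary chart we require in addition one of the following:
\begin{itemize}
\item $\overline U$ does not meet $\{x_2=0\}$;
\item $U$ is symmetric in $x_2$, $\tilde w$ is odd, and in the clamped case $\nabla\tilde w=0$ on $\{x_2=0\}$.
\end{itemize}

\begin{lemma}\label{quasi}
There is $\Lambda$ such that $e_w(D_2)\le\Lambda$ and, for every competitor,
\[
e_w(U)\le\Lambda\big(e_{\tilde w}(U)+|S_U|+\diam U+\|w-\tilde w\|_\infty+\ve\big).
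\]
\end{lemma}
\begin{proof}
The map $(x,z)\mapsto(\Xi(x),z+\vp(\Xi(x)))$ changes $e$ by a bounded factor, which gives the first bound. For the second we may assume that $\tau:=\|w-\tilde w\|_\infty\le\tau_0$. By symmetry we may also assume that $U$ does not lie in the lower half of a boundary chart.

The competitor then corresponds to a function $v\in(\vp+X)\cap C^{1,1}(\Ob)$, which equals $u_\ve$ outside $U'=\Xi(U)\cap\Omega$ and satisfies $v\ge\psi-\tau$. Insert the function $\hat v$ of Lemma~\ref{lift} into \eqref{almost}. Since $e_v(\Omega)\le C+e_v(U')$, we obtain
\[
\W_\ve(u_\ve)\le\W_\ve(v)+C\tau\big(1+e_v(U')\big)+\ve .
\]
The contributions of $\Omega\setminus U'$ cancel. By \eqref{GB}, the integrals of $K$ over the two graphs above $U'$ differ by at most $C\diam U$. Using $|A|^2=H^2-2K$ and returning to the chart, we obtain the claim.
\end{proof}

\section{Uniform regularity}\label{s4}

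In this section $d$ is the intrinsic distance on $S$ and $B_r(p)$ is the open intrinsic ball. We regard $e=e_w$ as a measure on $S$. By $\osc_B\nu$ we mean the diameter of $\nu(B)$. All centers lie over $D_{3/2}$ and all radii are at most a small $r_0\le10^{-3}$, so the balls below are relatively compact in $S$. Constants depend only on $\Lambda$. We shall prove the following.

\begin{proposition}\label{reg}
There are $\beta\in(0,\frac13]$ and $r_1,\ve_1,C>0$ such that, for $\ve\le\ve_1$, $p\in S_{D_1}$ and $s\le r_1$,
\[
\big(\osc_{B_s(p)}\nu\big)^2+\int_{B_s(p)}|A|^2d\mu\le Cs^{2\beta}.
\]
\end{proposition}

We repeatedly lift paths from a plane to $S$. Let $n$ be a unit vector and $\Pi$ the orthogonal projection onto $n^\perp$. On $\{|\nu-n|<\frac12\}$ the map $\Pi$ is a local diffeomorphism, and $S$ is locally a graph over $n^\perp$ with slope less than $1$. In this set lifts are unique, and they are longer than the original path by a factor at most $8/7$. Lifting radial segments, we see that
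\begin{equation}\label{patch}
\begin{gathered}
\text{if $\osc_{B_{2s}(p)}\nu\le\tfrac14$, then $B_{2s}(p)$ contains a graph of slope less than $1$}\\
\text{over the disc of radius $s$ in $T_pS$, and this graph contains $B_s(p)$.}
\end{gathered}
\end{equation}

\subsection{Hole filling}
Put $\A(p,r):=\{q\in S\mid r/8\le d(p,q)\le100r\}$. In the following lemma nothing is assumed about the shape of $S$ inside the hole.

\begin{lemma}\label{hole}
Let $p\in L$ or $d(p,L)>100r$. Suppose that $\nu$ has oscillation at most $\frac14$ along every path in $\A(p,r)$ of length at most $100r$. Then
\[
e(B_r(p))\le C_1\big(e(\A(p,r))+r+\ve\big).
\]
\end{lemma}
\begin{proof}
The proof has five steps.

\smallskip\noindent
\textbf{Step 1}. {\sl Coordinates and lifts.}
Pick $q$ with $d(p,q)=r$; if $p\in L$, take $q\in L$. Let $n=\nu(q)$. Use positively oriented Cartesian coordinates $(\xi_1,\xi_2,\xi_3)$ with origin $p$, third axis $n$ and horizontal first axis. If $p\in L$, the first axis is $L$. The horizontal position of a point is then given by the Cartesian coordinates $(\xi_1,Y)$, where $Y=n_3\xi_2+c\,\xi_3$ for a constant $c$. Since $S$ is the graph of $w$,
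\begin{itemize}
\item[(a)] a point of $S$ is determined by $(\xi_1,Y)$;
\item[(b)] along a local graph $\xi_3=v(\xi_1,\xi_2)$ in $\{|\nu-n|<\frac12\}$, we have $\pd_2Y=\nu_3\sqrt{1+|\nabla v|^2}>0$.
\end{itemize}
In the plane $n^\perp$ consider the square and the frame
\[
R=[-2r,2r]^2,\qquad F=R\setminus(-r/8,r/8)^2 .
\]
If $p\in L$, put $q_1=q$. Otherwise let $q_1$ be the endpoint of the lift, starting at $q$, of a segment of length $r/4$ pointing radially away from the origin. This lift stays within distance $2r/7$ of $q$. In both cases $\Pi q_1$ is an interior point of $F$, and $d(p,q_1)<2r$.

Every path in $F$ from $\Pi q_1$ of length at most $60r$ lifts from $q_1$, with $|\nu-n|\le\frac14$ along the lift. Indeed, as long as the lift exists in $\{|\nu-n|<\frac12\}$, its length is less than $69r$ and its Euclidean distance from $p$ is at least $r/8$. So it lies in $\A(p,r)$, the hypothesis gives $|\nu-n|\le\frac14$, and the lift can be continued. All paths used in Step~2 are shorter than $60r$.

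\smallskip\noindent
\textbf{Step 2}. {\sl The lift of $F$ closes up.}
Go radially from $\Pi q_1$ to $\pd R$, and then along $\pd R$ to the right side $\{\xi_1=2r\}$. Lift this side, and continue from its ends along the top and the bottom side. Let $Y_+(\xi_1)$ and $Y_-(\xi_1)$ be the values of $Y$ on these two lifts. By (b) we have $Y_-<Y_+$ at $\xi_1=2r$. By (a) and continuity this holds on all of $[-2r,2r]$.

Continue the top lift down the left side, and the bottom lift up the left side. If these two lifts have a common point, they coincide and the lift of $\pd R$ is closed. Suppose that they do not. By (a) their ranges of $Y$ are disjoint intervals. So by (b) the descending lift ends at a value of $Y$ strictly between $Y_-(-2r)$ and $Y_+(-2r)$. Continue it along the bottom side. This is a second lift of the bottom side, disjoint from the first one and from the top lift. By (a) it keeps $Y_-<Y<Y_+$ up to $\xi_1=2r$. By (a) again, its endpoint is an interior point of the lift of the right side. This is impossible, because that endpoint lies over a corner of $R$.

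Hence the lift of $\pd R$ is closed. Lifting radial segments from it, we find $v\in C^{1,1}(F)$ with $|\nabla v|\le1$ whose graph lies in $\A(p,r)$ and contains $q_1$. From now on $Y=n_3\xi_2+cv$ is a function on $F$. As above, (a), (b) and continuity in $\xi_1$ give
\begin{equation}\label{mono}
\pd_2Y>0\ \text{ on }F,\qquad Y(\xi_1,-t)<Y(\xi_1,t)\ \text{ for }|\xi_1|\le2r,\ \tfrac r8\le t\le2r .
\end{equation}
If $p\in L$, the rotation about $L$ fixes $q$, so $v$ is odd in $\xi_2$ by uniqueness of lifts. If moreover we are in the clamped case, then $n=e_3$ and $v=\nabla v=0$ on $F\cap\{\xi_2=0\}$.

\smallskip\noindent
\textbf{Step 3}. {\sl The enclosed region.}
In the horizontal plane let
\[
U=\{(\xi_1,Y)\mid|\xi_1|<2r,\ Y_-(\xi_1)<Y<Y_+(\xi_1)\}.
\]
This is a Lipschitz domain, and $\pd S_U$ is the graph of $v$ over $\pd R$. In particular $U$ lies in a disc of radius $100r$. By \eqref{mono} we have $q_1\in S_U$. The connected set $B_{2r}(p)$ contains $q_1$ and does not meet $\pd S_U$. Therefore
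\[
B_{2r}(p)\subset S_U .
\]
If $d(p,L)>100r$, then $\pd S_U$ does not meet $L$, so in a boundary chart $\overline U$ lies on one side of $\{x_2=0\}$. Finally, Lemma~\ref{area} and $e(S)\le\Lambda$ give
\begin{equation}\label{small}
|S_U|\le Cr^2,\qquad \osc_Uw\le Cr+C|S_U|^{1/2}\Lambda^{1/2}\le Cr .
\end{equation}

\smallskip\noindent
\textbf{Step 4}. {\sl A monotone extension.}
In this step we rescale to $r=1$. Let $\zeta$ be smooth, even and nondecreasing on $[0,\infty)$, with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. For a function $g$ on $\{\frac18\le|t|\le2\}$ define, for $|t|\le2$,
\[
\E g(t):=\zeta(t)g(t)-\int_{-2}^t\zeta'g+\ell[g]\int_{-2}^t(1-\zeta),\qquad
\ell[g]:=\frac{\int_{-2}^2\zeta'g}{\int_{-2}^2(1-\zeta)} .
\]
Then $\E g=g$ for $|t|\ge1$, and
\begin{equation}\label{E}
(\E g)'=\zeta g'+(1-\zeta)\ell[g].
\end{equation}
Since $\ell[1]=0$ and $\ell[t]=1$, the operator $\E$ fixes affine functions. It also preserves oddness. Moreover $\ell[g]$ is a positive multiple of $\int_0^1\zeta'(t)(g(t)-g(-t))\,dt$. Let $\E$ act in the variable $\xi_2$, and set
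\[
\tilde v:=\zeta(\xi_1)v+(1-\zeta(\xi_1))\E v\quad\text{on }R .
\]
Then $\tilde v=v$ outside $(-1,1)^2$. The linear map $v\mapsto\tilde v$ is bounded from $W^{k,p}(F)$ to $W^{k,p}(R)$ for $k\le2$ and $1\le p\le\infty$, and it fixes affine functions. By Poincar\'e's inequality on $F$,
\begin{equation}\label{ext}
\|\nabla\tilde v\|_{L^\infty(R)}\le C,\qquad\|D^2\tilde v\|_{L^p(R)}\le C\|D^2v\|_{L^p(F)}\quad(p=2,4).
\end{equation}
The function $\tilde Y:=n_3\xi_2+c\tilde v$ equals $\zeta(\xi_1)Y+(1-\zeta(\xi_1))\E Y$. By \eqref{mono} we have $\ell[Y(\xi_1,\cdot)]>0$, so \eqref{E} shows that $\pd_2\tilde Y>0$ on $R$. Also $\tilde Y=Y_\pm$ on the top and bottom sides. Hence $\xi\mapsto(\xi_1,\tilde Y)$ is a $C^{1,1}$ diffeomorphism of $R$ onto $\overline U$. The graph of $\tilde v$ is therefore the graph of a $C^{1,1}$ function $\tilde w$ over $\overline U$, which equals $w$ near $\pd U$. Extend it by $w$. If $p\in L$, then $\tilde v$ is odd, so $U$ is symmetric and $\tilde w$ is odd.

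If $p\in L$ and we are in the clamped case, we take instead
\[
\tilde v:=\big[1-(1-\zeta(\xi_1))(1-\zeta(\xi_2))\big]v .
\]
Here the plane $n^\perp$ is horizontal, so $\tilde v$ itself defines $\tilde w$. It is odd and has zero gradient on the axis. The bounds \eqref{ext} follow from Poincar\'e's inequality, because $v=\nabla v=0$ on $F\cap\{\xi_2=0\}$. In all cases $(U,\tilde w)$ is a competitor.

\smallskip\noindent
\textbf{Step 5}. {\sl Comparison.}
The bounds \eqref{ext} are scale invariant. For graphs of bounded slope, $|A|$ is comparable with the Hessian. Hence $e_{\tilde w}(U)\le Ce(\A(p,r))$. By \eqref{small} and \eqref{ext} we have $\|w-\tilde w\|_\infty\le Cr$. Now apply Lemma~\ref{quasi} and recall that $B_r(p)\subset S_U$.
\end{proof}

\subsection{Decay of the energy}

\begin{lemma}\label{decay}
There is $\beta\in(0,\frac13]$ such that, if $\osc_{B_r(p)}\nu\le\frac14$, then for $s\le r/8$
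\[
\big(\osc_{B_s(p)}\nu\big)^2+\int_{B_s(p)}|A|^2d\mu\le C\Big(\frac sr\Big)^{2\beta}\big(e(B_r(p))+r^{2/3}\big).
\]
\end{lemma}
\begin{proof}
First let $p\in L$ or $d(p,L)\ge r$, and write $a(t)=e(B_t(p))$. For $t\le r$, Lemma~\ref{hole} with radius $t/101$ gives
\[
a(\theta t)\le C_1\big(a(t)-a(\theta t)+t+\ve\big),\qquad\theta=1/808 .
\]
Thus $a(\theta t)\le\gamma(a(t)+t+\ve)$ with $\gamma=C_1/(1+C_1)<1$. Choose $\beta\le\frac13$ with $\theta^{2\beta}>\max\{\gamma,\theta\}$. Iteration yields
\begin{equation}\label{it}
e(B_s(p))\le C(s/r)^{2\beta}\big(e(B_r(p))+r\big)+C\ve\qquad(s\le r).
\end{equation}
This holds for every center $p$. Indeed, let $\delta=d(p,L)>0$. If $\delta\ge r/4$, start from the radius $r/4$. Otherwise let $\bar p\in L$ be a nearest point. For $\delta/2\le s\le r/6$ use $B_s(p)\subset B_{3s}(\bar p)\subset B_{r/2}(\bar p)\subset B_r(p)$. For $s<\delta/2$ combine this with the interior estimate starting from the radius $\delta/2$.

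We now remove the error $C\ve$. For $s\le r/2$ we have $|B_s(p)|\le Cs^2$ by \eqref{patch}, and so
\[
\int_{B_s(p)}|A|^2d\mu\le(\Lambda/\ve)^{1/2}|B_s(p)|^{1/2}\le C\ve^{-1/2}s .
\]
Since $\min\{\ve,\ve^{-1/2}s\}\le s^{2/3}\le(s/r)^{2\beta}r^{2/3}$, this and \eqref{it} give the stated bound for $\int|A|^2$, for all $s\le r/2$. Apply this bound at all centers in $B_{r/2}(p)$, with $r/2$ in place of $r$. Morrey's Dirichlet growth lemma, applied to $\nu$ in the graph chart \eqref{patch}, gives the bound for the oscillation.
\end{proof}

The next lemma uses a standard point-picking argument, compare \cite{CS}.

\begin{lemma}\label{eps}
There is $\delta_0>0$ such that, for $r_0$ small, $e(B_r(p))\le\delta_0$ implies $\osc_{B_{r/16}(p)}\nu\le\frac14$.
\end{lemma}
\begin{proof}
The function $\varrho(q):=\sup\{s\le r\mid\osc_{B_s(q)}\nu\le\frac14\}$ is positive and $1$-Lipschitz. Let $q$ maximize $(r/2-d(p,q))/\varrho(q)$ on the closure of $B_{r/2}(p)$. If the maximum is at most $8$, then $\varrho(p)\ge r/16$, as claimed.

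Otherwise write $\varrho=\varrho(q)$. For $q'\in B_{2\varrho}(q)$ maximality gives $\varrho(q')\ge\frac34\varrho$, and $B_{\varrho/2}(q')\subset B_r(p)$. By Lemma~\ref{decay},
\[
\osc_{B_{\varrho/16}(q')}\nu\le C(\delta_0+r_0^{2/3})^{1/2}.
\]
Summing along paths from $q$, we get the same bound on $B_{2\varrho}(q)$ with a larger $C$. For small $\delta_0$ and $r_0$ this contradicts the definition of $\varrho(q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg}]
By Lemmas~\ref{decay} and~\ref{eps}, it suffices to find one radius, independent of $\ve$ and $p$, at which all balls have energy at most $\delta_0$.

Let $\kappa\le\delta_0$ and $r_2\le r_0$ be small, and let $J\ge\Lambda/\kappa$ be an integer. Suppose first that $r\le r_2$, and that $p\in L$ or $d(p,L)\ge r$. The annuli $\{t/16\le d(p,\cdot)<101t\}$ with $t=10^{-4j}r$, $1\le j\le J$, are disjoint. So one of them has energy at most $\kappa$; fix this $t$. The annulus contains $B_{t/16}(q)$ for every $q\in\A(p,t)$. Lemmas~\ref{eps} and~\ref{decay} give
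\[
\osc_{B_{t/2048}(q)}\nu\le C(\kappa+r_2^{2/3})^{1/2}\qquad\text{for all }q\in\A(p,t).
\]
If $\kappa$ and $r_2$ are small, the hypothesis of Lemma~\ref{hole} is therefore satisfied. Thus $e(B_t(p))\le C_1(\kappa+r_2+\ve)\le\delta_0$, provided that $\kappa$, $r_2$ and $\ve_1$ are small. Hence $e(B_{\vartheta r}(p))\le\delta_0$ with $\vartheta=10^{-4J}$.

Now let $p\in S_{D_1}$ be arbitrary. If $d(p,L)\ge\vartheta r_2/2$, apply the above with $r=\vartheta r_2/2$. Otherwise $B_{\vartheta r_2/2}(p)\subset B_{\vartheta r_2}(\bar p)$ for some $\bar p\in L$. In both cases $e(B_{\vartheta^2r_2/2}(p))\le\delta_0$.
\end{proof}

\section{Passage to the limit}\label{s5}

\subsection{Compactness}
Let $\Sigma_\ve$ be the graph of $u_\ve$. Returning from the charts, we see that the estimate of Proposition~\ref{reg} holds for all small intrinsic balls of $\Sigma_\ve$, including those which meet $\Gamma$.

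\begin{proposition}\label{param}
For small $\ve$ there are orientation preserving parametrizations $f_\ve\colon\Ob\to\Sigma_\ve$, equal to $(x,\vp(x))$ on $\pd\Omega$, such that
\begin{equation}\label{unif}
\|f_\ve\|_{C^{1,\beta}(\Ob)}\le C,\qquad|Df_\ve\,\xi|\ge\frac{|\xi|}C,\qquad\int_{\Omega\cap D_s(x)}|D^2f_\ve|^2\le Cs^{2\beta}
\end{equation}
for all $\xi\in\R^2$, $x\in\Ob$ and $s>0$.
\end{proposition}
\begin{proof}
Fix a small $\rho>0$, independent of $\ve$. For $p\in\Sigma_\ve$ take, in a chart, the graph \eqref{patch} of radius $\rho$ around the corresponding point. Put a fixed bump function on this graph, extend it by zero, and transport it to $\Sigma_\ve$. We obtain $\zeta_p\ge0$ which equals $1$ on $B_{c\rho}(p)$ and vanishes outside $B_{C\rho}(p)$. Near each point, $\zeta_p$ is the restriction of a smooth ambient function with uniformly bounded derivatives.

Let $\{p_j\}$ be a maximal $c\rho$-separated subset of $\Sigma_\ve$. The balls $B_{c\rho/2}(p_j)$ are disjoint and have area at least $c'\rho^2$, by \eqref{patch} and, near $\Gamma$, by symmetry. So the number of points is bounded. For small $\rho$ the field $N=\sum_j\zeta_{p_j}\nu(p_j)$ satisfies $N\cdot\nu\ge\frac12$. Lemma~\ref{tilt} applies with a fixed $t>0$. It gives a diffeomorphism $\Theta=P+tV\colon\Sigma_\ve\to\Ob$ whose differential and inverse differential are uniformly bounded. Locally $\Theta$ is the restriction of an ambient map with uniformly bounded derivatives.

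Put $f_\ve=\Theta^{-1}$. It is uniformly Lipschitz for the intrinsic distance. Locally, $Df_\ve$ is a uniformly Lipschitz function of $f_\ve$ and $\nu\circ f_\ve$. In particular $|D^2f_\ve|\le C(1+|A|\circ f_\ve)$, and \eqref{unif} follows from Proposition~\ref{reg}.
\end{proof}

Along a subsequence, $f_\ve\to f$ in $C^1(\Ob)$ and weakly in $H^2(\Omega)$. The limit $f=(P,z)$ belongs to $\G$ and satisfies \eqref{unif}. By \eqref{L1} we have $u=u_f$ a.e. The mean curvatures converge weakly in $L^2$, so $\W(f)\le m_\psi$. Together with Proposition~\ref{dense} this gives
\begin{equation}\label{min}
\W(f)=\min_{\G}\W=m_\psi .
\end{equation}

\subsection{Regularity at non-vertical points}
On compact subsets of $\Ob\setminus Z$ the function $u=z\circ P^{-1}$ is $C^{1,\beta}$ and satisfies $\int_{D_s}|D^2u|^2\le Cs^{2\beta}$. As in \cite{DDz}, set
\[
a^{ij}=\frac1Q\Big(\delta_{ij}-\frac{u_iu_j}{Q^2}\Big),\qquad\omega=-QH .
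\]
Then $H=a^{ij}u_{ij}$, and the first variation is
\begin{equation}\label{var}
2\W'(u)(\phi)=\int\omega\,\mathcal L\phi\,dx,\qquad\mathcal L\phi:=-\Div(a\nabla\phi)-\frac H{2Q^2}\nabla u\cdot\nabla\phi .
\end{equation}
Note that $\mathcal L=-a^{ij}\pd_{ij}+b\cdot\nabla$ with $|b|\le C|D^2u|$.

\begin{lemma}\label{W3}
We have $u\in W^{3,p}_{\rm loc}(\Omega\setminus Z)$ for all $p<2$, and $u$ is a smooth solution of the Willmore equation where $u>\psi$. In the pinned case with $Z=\emptyset$, we have $u\in W^{3,p}(\Omega)$ for all $p<2$.
\end{lemma}
\begin{proof}
Let $O\Subset\Omega\setminus Z$ be a disc and $\chi\in C_c^\infty(O)$. For the last assertion take $O=\Omega$ and $\chi=1$. By \eqref{min}, $\W'(u)$ is nonnegative on nonnegative test functions and vanishes on those supported away from $\{u=\psi\}$. It is therefore a nonnegative measure on the contact set, finite on $O$. Thus $|\W'(u)(\chi\phi)|\le C\|\phi\|_\infty$ for $\phi\in W^{2,q}(O)\cap W_0^{1,q}(O)$, $q>2$.

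Given $g\in C_c^\infty(O)$, solve $-a^{ij}\phi_{ij}=g$ in $O$ with $\phi=0$ on $\pd O$. Then $\|\phi\|_{W^{2,p}}\le C\|g\|_{L^p}$ for $1<p<\infty$ \cite[Section 9.6]{GT}. From \eqref{var},
\[
\Big|\int\chi\omega g\Big|\le C\|\phi\|_\infty+C\int_O(1+|D^2u|^2)|\nabla\phi| .
\]
Adams' trace inequality \cite{Ad} states that $W^{1,p}$ embeds in $L^{p\lambda/(2-p)}(\sigma)$ if $1<p<2$ and the measure $\sigma$ satisfies $\sigma(D_s)\le Cs^\lambda$ with $\lambda>2-p$. We apply it to $\sigma=(1+|D^2u|^2)dx$, with $\lambda=2\beta$ and $p$ close to $2$. The right-hand side is then at most $C\|g\|_{L^p}$. So $\chi\omega\in L^q$ for some $q>2$, and $H=a^{ij}u_{ij}$ shows that $u$ is $W^{2,q}$ on compact subsets of $\Omega\setminus Z$ (on $\Omega$ in the last case).

If $u\in W^{2,q}$ with $2<q<4$, the same estimate and Sobolev's inequality give $u\in W^{2,q_1}$ with $\frac12-\frac1{q_1}=2(\frac12-\frac1q)$. After finitely many steps, $u\in W^{2,q}$ for all $q<\infty$.

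Next, for a smooth field $g$ on $\overline O$, solve $-\Div(a\nabla\phi)=\Div g$ with $\phi=0$ on $\pd O$. Then $\phi\in W^{2,q}$ and $\|\phi\|_{W^{1,q}}\le C\|g\|_{L^q}$. For $q>2$, \eqref{var} gives $|\int\chi\omega\Div g|\le C\|g\|_{L^q}$. Hence $\chi\omega\in W^{1,p}$ for all $p<2$, and differentiating $a^{ij}u_{ij}=H$ gives $u\in W^{3,p}$.

Where $u>\psi$ we have $\Div\big(a\nabla\omega+\frac12\omega^2Q^{-3}\nabla u\big)=0$, which is the Willmore equation. Applying Schauder estimates alternately to $\omega$ and to $u$ gives smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The existence of a minimizer of $\Wb$ was noted in Section~\ref{s2}. The map $f$ has been constructed above, and (ii) is contained in Lemma~\ref{W3}.

(i) A square of side $s$ which contains a critical point of $P$ is mapped into a rectangle with sides $Cs$ and $Cs^{1+\beta}$. So $Z$ is covered by $Cs^{-2-\beta}$ discs of radius $s^{1+\beta}$, and $\dim Z\le(2+\beta)/(1+\beta)<2$. The statement on the clamped case is part of Proposition~\ref{dense}.

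(iii) If $Z=\emptyset$, then $u\in M_\psi\cap C^{1,\beta}(\Ob)$ and $\W(u)=\W(f)=m_\psi$. If $Z\neq\emptyset$, then $\nu_3$ takes every small value $s>0$, because $\Ob$ is connected. By H\"older continuity, $s/2\le\nu_3\le2s$ on a set of area at least $cs^{2/\beta}$. Therefore
\[
\int_\Omega Q^q\,dx=\int_{\{\nu_3>0\}}\nu_3^{1-q}\,d\mu\ge c\,s^{2/\beta+1-q}\quad\text{for all small }s>0 .
\]
So $\nabla u\notin L^q$ for large $q$, and hence $u\notin H^2(\Omega)$. Finally, every solution of \eqref{M} minimizes $\Wb$.
\end{proof}

\section{Application to the solvability of \eqref{M}}\label{s6}

\subsection{Small and large obstacles}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Suppose the claim fails. Then there are obstacles $\psi_j$ with $d_{\psi_j}\ge d$ and $\max\psi_j\le1/j$, and minimizers $f_j$ as in Theorem~\ref{T1}, each having a point where $\nu_3=0$. Since $\psi_j<0$ within distance $d$ of $\pd\Omega$, testing with $1/j$ times a fixed cut-off function gives $m_{\psi_j}\to0$. So \eqref{unif} holds for the $f_j$ uniformly in $j$. A subsequence converges in $C^1$ and weakly in $H^2$ to an immersion $(P,z)$ with $H=0$ and $\nu_3\ge0$. The function $z$ is harmonic on this surface and vanishes on the boundary. Thus $z\equiv0$ and $\nu_3\equiv1$, which contradicts the $C^1$-convergence.

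\smallskip
(ii) Let $u$ solve \eqref{M}, with graph $\Sigma$ and $h:=\max u>0$. We show that $h<2|\pd\Omega|$. By Theorem~\ref{T1} and Lemma~\ref{W3}, $u\in W^{3,p}(\Omega)\cap W^{2,q}(\Omega)$ for all $p<2$ and $q<\infty$. So $\W'(u)(\phi)\ge0$ for all nonnegative $\phi\in W^{2,p}\cap W^{1,p}_0$, $p>1$.

\smallskip\noindent
\textbf{Step 1}. {\sl We have $H\le0$.}
(For a related maximum principle see \cite{BJ}.) Fix $q>2$. The operator $\mathcal L\colon W^{2,q}\cap W^{1,q}_0\to L^q$ is a compact perturbation of an isomorphism, and it obeys Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}. So for every smooth $g\ge0$ there is $\phi\ge0$ with $\mathcal L\phi=g$. By \eqref{var} we get $\int\omega g\ge0$. Hence $H\le0$ and $u\ge0$. Moreover $\int_\Omega(-H)\,dx\le|\pd\Omega|$ by the divergence theorem, and so
\begin{equation}\label{ar}
|\Sigma|\le|\Omega|+\int_\Omega\frac{|\nabla u|^2}Q\,dx=|\Omega|-\int_\Omega Hu\,dx\le|\Omega|+h|\pd\Omega| .
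\end{equation}

\smallskip\noindent
\textbf{Step 2}. {\sl A stability inequality.}
Let $|A^\circ|^2=|A|^2-\frac12H^2$. Arguing in the spirit of \cite{FS}, we claim that
\begin{equation}\label{stab}
\int_\Sigma|A^\circ|^2\zeta^2\,d\mu\le\int_\Sigma|\nabla^\Sigma\zeta|^2\,d\mu\qquad\text{for all }\zeta\in H^1_0(\Omega).
\end{equation}
Otherwise the first Dirichlet eigenfunction $g\in W^{2,q}$ is positive in $\Omega$ and satisfies $\Delta_\Sigma g+|A^\circ|^2g=\lambda g$ with $\lambda>0$. The vertical variation $Qg$ has normal speed $g$. The usual first variation formula extends by approximation to the present regularity, and it gives
\[
0\le2\W'(u)(Qg)=\int_\Sigma H\big(\Delta_\Sigma g+|A^\circ|^2g\big)\,d\mu=\lambda\int_\Sigma Hg\,d\mu .
\]
With Step~1 this forces $H\equiv0$, and hence $u\equiv0$, a contradiction.

\smallskip\noindent
\textbf{Step 3}. {\sl The height bound.}
On the upper hemisphere, the form $\alpha=(\nu_1d\nu_2-\nu_2d\nu_1)/(1+\nu_3)$ has norm at most $1$, and $d\alpha$ is the area form. Thus $K\,d\mu=d(\nu^*\alpha)$, and Stokes' theorem gives $|\int z^2K\,d\mu|\le2\int z|A|\,d\mu$. Let $I=\int z^2|A|^2d\mu$. Since $|A|^2=2|A^\circ|^2+2K$, \eqref{stab} with $\zeta=z$ yields
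\[
I\le2|\Sigma|+4\sqrt{I|\Sigma|},\qquad\text{and so}\qquad\sqrt I\le(2+\sqrt6)\sqrt{|\Sigma|}.
\]
By Lemma~\ref{area} and \eqref{ar},
\[
\pi h^2\le\int_\Sigma z|A|\,d\mu\le\sqrt{I|\Sigma|}\le(2+\sqrt6)\big(|\Omega|+h|\pd\Omega|\big).
\]
Since $|\Omega|\le|\pd\Omega|^2/(4\pi)$, this implies $h<2|\pd\Omega|$.
\end{proof}

\subsection{Cone obstacles}
The lower bound below is Simon's monotonicity identity \cite{Si} with a boundary term, as used in \cite{NP}. For the role of inverted catenoids in its equality case, compare \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{T3}]
\textsl{We first prove a lower bound.} Let $f\in\G$. Its image contains a point $p=(0,0,\tilde h)$ with $\tilde h\ge h$. Put $y=f-p$, and let $\eta$ be the outer conormal along $\Gamma$. Apply the divergence theorem to $y/|y|^2$, after removing small discs around the finitely many preimages of $p$. This gives
\[
\W(f)=4\pi\,\#f^{-1}(p)+4\int\Big(\frac H4+\frac{y\cdot\nu}{|y|^2}\Big)^2d\mu-2\int_\Gamma\frac{y\cdot\eta}{|y|^2}\,ds
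\ \ge\ 4\pi-\frac{4\pi}{\sqrt{1+h^2}} .
\]
Equality holds if and only if $\tilde h=h$, $\#f^{-1}(p)=1$, $\eta=y/|y|$ on $\Gamma$, and $H=-4y\cdot\nu/|y|^2$. The last condition says that the inversion of $f$ at $p$ has zero mean curvature.

\smallskip
\textsl{Next we construct the extremal surface.} Let $\sinh a=1/h$, $s(t)=t-a+\coth a$ and $\lambda=\cosh a\coth^2a$. Consider the catenoid which, in the coordinates $y$, has radius $\cosh t$ at height $-s(t)$. Its meridians are tangent at $t=a$ to rays from $p$. The inversion $y\mapsto\lambda y/|y|^2$ maps the half $\{t\ge a\}$ to the surface of revolution with profile
\[
\rho(t)=\frac{\lambda\cosh t}{\cosh^2t+s^2},\qquad z(t)=h-\frac{\lambda s}{\cosh^2t+s^2}.
\]
We have $(\rho(a),z(a))=(1,0)$. As $t\to\infty$ we find $z=h+\lambda^{-1}\rho^2\log\rho+O(\rho^2)$, and this expansion can be differentiated twice. So the surface extends across $p$ in the class $C^1\cap H^2$, but not in $C^{1,1}$. By convexity $\cosh t\ge s\sinh a$, which gives $z\ge h(1-\rho)\ge h-c\rho$.

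A direct computation shows that $\rho'(t)$ has the sign of $s-(1+\cosh t)\coth t$. This quantity equals
\[
(\coth a-a)-\Phi(t),\qquad\Phi(t):=(1+\cosh t)\coth t-t .
\]
Since $\Phi'=(\cosh t-1)-(\cosh t-1)^{-1}$, the function $\Phi$ has its only minimum on $(0,\infty)$ at $t_*=\log(2+\sqrt3)$, with value $2\sqrt3-t_*$. The function $\coth a-a$ is decreasing, and $a_*<t_*$. Hence $\rho'<0$ everywhere if $h<h_*$. If $h=h_*$, then $\rho'\le0$ with equality exactly at $t_*$. In both cases the surface belongs to $\G$ and attains the lower bound.

\smallskip
\textsl{Finally we show uniqueness.} Let $f$ be any minimizer in $\G$, so that the equality conditions hold. Its inversion is a minimal surface which leaves the circle $\{t=a\}$ of the catenoid in the same direction as $\{t\ge a\}$. Attach to it the half $\{t\le a\}$. The result is a complete immersed annulus of class $C^1\cap H^2_{\rm loc}$ with $H=0$, and it is therefore analytic. It contains an open part of the catenoid, so it covers the catenoid. Its core circle is mapped bijectively, so the covering has one sheet. Thus $f$ parametrizes the surface constructed above.

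The assertions now follow from Theorem~\ref{T1}, since $Z=\emptyset$ for $h<h_*$, while $Z$ is a circle for $h=h_*$.
\end{proof}

\end{document}
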